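\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\given}{\,|\,}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}

\title{\bf Conditional Independence Testing in Time Series\\ without Mixing, Stability or Variance Stabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests of Granger non-causality from one trajectory of length $K$. Shi and Shah showed that the generalised temporal covariance measure (GTCM) has a chi-squared null limit when the number $d$ of features is fixed, the series is weakly dependent, the regressions are stable, and the variance of the score converges. We construct a version of the statistic that needs none of these conditions. It uses forecast residuals, adjusts for the remote past of the source, and is calibrated by a variance budget. Under every null law, its distance from $\chi^2_d$ is bounded in terms of the product of the two regression errors and the largest increment of the score. The constant does not depend on $d$, so for bounded data every $d=o(K)$ is allowed. When the variance converges and the remote past is uninformative, the test has the local power of the GTCM. We also show that the product-rate condition cannot be relaxed by any test, and that no test has a comparable guarantee for the unmodified regressions.
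\end{abstract}

\noindent{\it Keywords:} Double Robustness; Generalised Covariance Measure; Granger Causality; Lag Augmentation; Martingale Central Limit Theorem.

\section{Introduction}

Suppose we observe a source series $X_t$, a target series $Y_t$ and adjustment variables $Z_t$. We wish to know whether the past of $X$ helps to predict $Y$ once the past of $Y$ and $Z$ is known \citep{granger}. Writing $\bar X_t=(X_1,\dots,X_t)$, and likewise for the other series, the null hypothesis is
\begin{equation}\label{eq:null}
H_0:\quad Y_{t+1}\indep\bar X_t\given\{\bar Y_t,\bar Z_t\},\qquad t=1,\dots,K.
\end{equation}

For independent data, the generalised covariance measure (GCM) of \citet{shahpeters} tests conditional independence through the products of residuals from two regressions. Its main requirement is that the mean-squared errors $A_f$ and $A_g$ of the regressions satisfy $KA_fA_g\pto0$. \citet{shishah} extend this to \eqref{eq:null} with the generalised temporal covariance measure (GTCM), which uses $d$ features of the source history. Their main result, Theorem~3.6, gives a $\chi^2_d$ limit for fixed $d$. Besides the product rate and moment bounds, it assumes
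\begin{enumerate}
\item[(a)] consistency of both regressions and of the estimated weights;
\item[(b)] weak dependence: observations more than $O(\log K)$ steps away predict the residuals only to within $o(K^{-1})$ in root mean square;
\item[(c)] stability of the regressions and weights under deletion of one and two blocks;
\item[(d)] convergence of the variance of the score to a deterministic, positive definite matrix.
\end{enumerate}
Conditions (b) and (d) fail for many series with long memory, persistent regimes or feedback, and (c) is difficult to verify for most learning methods.

We show that (a)--(d) and the restriction to fixed $d$ can all be removed, at the cost of three changes to the procedure. The fitted values are forecasts. The regression for the source features also conditions on the remote past of $X$. Studentisation is replaced by a \emph{variance budget}: we accumulate the score until its realised covariance reaches the identity in some direction, and fill the remaining directions with Gaussian noise. The resulting statistic $\tilde Q$ satisfies
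\[
\sup_x\big|\Pr(\tilde Q\le x)-\Pr(\chi_d^2\le x)\big|
\le C\Big(\E\min\big\{1,\sqrt{KA_fA_g}\big\}+\E\,\omega\Big)^{1/5}
\]
under every null law, for all $K$ and $d$ (Theorem~\ref{thm:main}). Here $\omega$ is the size of the largest increment of the score, and is of order $\sqrt{d/K}$ for bounded data and a fixed block length. The proof rests on a dimension-free central limit theorem for martingales over Euclidean balls.

Three further results complete the picture. If $d$ is fixed and (d) holds, the original Wald statistic is valid without (b) or (c), even for a large class of fits that use the whole trajectory (Theorem~\ref{thm:wald}). Under (d), the budget costs no local power and the added noise vanishes (Theorem~\ref{thm:power}). Finally, the product rate, the use of forecasts and the enlarged conditioning set are each needed: if one is dropped without replacement, no valid test has useful power against $K^{-1/2}$ alternatives (Theorem~\ref{thm:lower}). In particular, one cannot simply delete (b) or (c) from the theorem of Shi and Shah.

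Our results do not cover every stable learner fitted to the whole trajectory, and for such learners their theorem remains the one to use. We also do not claim that the exponent $1/5$, or the dependence on $d$ in our power result, is optimal.

\subsection{Related work}

Other regression-based tests for time series also restrict the dependence. The dynamic GCM of \citet{wieck} allows nonstationarity under conditions on a functional dependence measure, with at most $O(K^{1/8})$ features. The doubly robust tests of \citet{hui} and \citet{xie} assume stationarity and mixing. Fitting nuisance functions on past data to obtain a martingale is an idea we take from \citet{luedtke}. \citet{quaini} uses such fits under geometric $\beta$-mixing in fixed dimension, and controls errors by splitting time into residue classes, as we do. Conditioning on earlier values of the source is a nonparametric form of lag augmentation \citep{toda,olea}, and also appears in the momentary conditional independence test of \citet{runge}.

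Stopping at a fixed amount of observed information goes back to \citet{lai}. Weights that stabilise a martingale variance are used for adaptive experiments by \citet{hadad} and \citet{ying}. Completing a martingale with Gaussian noise is a familiar device in proofs \citep{belloni,cattaneo}, where it is applied to the conditional covariance. That covariance is unknown here, so we apply it to the realised covariance. For martingales with deterministic total conditional covariance, \citet{wu} gives a bound over convex sets with an explicit factor $d^{5/4}K^{-1/2}$. For independent summands and centred balls, the range $d=o(K)$ is known and is sharp \citep{fang}. Proposition~\ref{prop:clt} reaches this range for martingales with no condition on their conditional covariances.

Our lower bounds treat the regressions as black boxes, in the sense of \citet{bkw}. The first of them is their product-rate phenomenon in the present setting.

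\subsection{Notation}

We observe $(X_t,Y_t,Z_t)$ for $t=1,\dots,K+1$. Histories are empty at nonpositive times and constant after time $K+1$. For an integer $m\ge1$, put
\[
\cF_t=\sigma(\bar X_t,\bar Y_t,\bar Z_t),\qquad \cH_t=\sigma(\bar X_{t-m},\bar Y_t,\bar Z_t).
\]
Both are filtrations, and $\cH_t\subseteq\cF_t\subseteq\cH_{t+m}$. Independent randomness used by a learner is included in all of these $\sigma$-fields. The features are $\phi_t=\phi(\bar X_t)\in\R^d$. We write $\|\cdot\|$ for the Euclidean norm and $\preceq$ for the positive semidefinite order. Sums over $t$ run from $1$ to $K$ unless stated otherwise. In asymptotic statements the law of the data and all tuning parameters may depend on $K$. Constants $c,C>0$ may change from line to line.

\section{Method}

\subsection{Lag-augmented forecast residuals}

Define the regression functions and residuals
\[
f_t=\E[Y_{t+1}\given\cH_t],\quad g_t=\E[\phi_t\given\cH_t],\quad
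\varepsilon_t=Y_{t+1}-f_t,\quad \xi_t=\phi_t-g_t .
\]
Under $H_0$, $f_t$ is the outcome regression of the GTCM and $\E[\varepsilon_t\given\cF_t]=0$. This is the only consequence of $H_0$ that our main theorem uses.

The source regression differs from the function $g_t^\circ=\E[\phi_t\given\bar Y_t,\bar Z_t]$ used by the GTCM. The gain is that $\xi_t$ cannot be predicted from $m$ steps back, however persistent $X$ may be. To retain power, $m$ should be at least the number of lags in $\phi$. The new regression can be simpler than the old one. If the joint process is Markov of order $p$ and $\phi_t$ involves the last $m$ values of $X$, then $g_t$ depends only on the last $m+p$ time points.

A \emph{forecast} is a sequence of $\cH_t$-measurable fitted values. For example, one may train any regression method on the rows $s\le t-m$, and refit as often or as rarely as one likes. Given forecasts $\hat f_t$ and $\hat g_t$, set
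\[
\hat\varepsilon_t=Y_{t+1}-\hat f_t,\qquad \hat\xi_t=\phi_t-\hat g_t .
\]

\subsection{Calibration by a variance budget}

Divide time into blocks of length $L\ge1$, separated by gaps of length $m-1$:
\[
t_b=1+(b-1)(L+m-1),\qquad I_b=\{t_b,\dots,t_b+L-1\}\cap\{1,\dots,K\}.
\]
Let $n$ be the number of nonempty blocks. When $m=L=1$, each time point is a block. Given $d\times d$ weight matrices $W_t$, form
\[
V_b=\frac1{\sqrt K}\sum_{t\in I_b}W_t\hat\varepsilon_t\hat\xi_t .
\]
The number of blocks that fit in the budget, and the unspent budget, are
\begin{equation}\label{eq:budget}
\hat n=\max\Big\{0\le k\le n:\sum_{b\le k}V_bV_b^\top\preceq I\Big\},\qquad
R=I-\sum_{b\le\hat n}V_bV_b^\top .
\end{equation}
Draw $G\sim\mathcal N_d(0,I)$ independently of everything else, and put
\begin{equation}\label{eq:stat}
\tilde T=\sum_{b\le\hat n}V_b+R^{1/2}G,\qquad \tilde Q=\|\tilde T\|^2 .
\end{equation}
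The test rejects when $\tilde Q>\chi^2_{d,1-\alpha}$.

\subsection{Choice of weights}

The weights affect power but not validity. We recommend
\begin{equation}\label{eq:weights}
W_t=\pi_t\,\Omega\,\one\{t>n_0\},
\end{equation}
where $\pi_t$ is an $\cH_t$-measurable scalar and $\Omega$ is an $\cH_{n_0+1}$-measurable matrix. One may take $\pi_t=1$, or a truncated forecast of the conditional precision of $\varepsilon_t$, following \citet{shishah}. For $\Omega$, take the inverse square root of the average of $\pi_t^2\hat\varepsilon_t^2\hat\xi_t\hat\xi_t^\top$ over a pilot period $t\le n_0+1-m$, with eigenvalues truncated to a fixed interval. If the variance stays at its pilot level, the budget then lasts until near the end of the series.

\section{Theory}

\subsection{Prediction errors}

\begin{assumption}[Forecasts and weights]\label{ass:forecast}
For every $t$, $Y_{t+1}$ and $\phi_t$ are square integrable, $\hat f_t$, $\hat g_t$ and $W_t$ are $\cH_t$-measurable, and $\|W_t\|_{\rm op}\le C_W$.
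\end{assumption}

Write $\delta_t=f_t-\hat f_t$ and $\Delta_t=g_t-\hat g_t$ for the prediction errors, and let
\[
A_f=\frac1K\sum_t\delta_t^2,\qquad A_g=\frac1K\sum_t\|\Delta_t\|^2,\qquad
\omega=\frac1{\sqrt K}\max_{b\le n}\sum_{t\in I_b}\|W_t\hat\varepsilon_t\hat\xi_t\| .
\]
The quantity $\omega$ is observed. Our secondary results also use the residual-weighted errors
\[
B_f=\frac1K\sum_t\delta_t^2\big(\|\xi_t\|^2+\E[\|\xi_t\|^2\given\cH_t]\big),\qquad
B_g=\frac1K\sum_t\|\Delta_t\|^2\big(\varepsilon_t^2+\E[\varepsilon_t^2\given\cF_t]\big).
\]
For forecasts, the two halves of each sum have the same expectation. The first halves are the quantities used by Shi and Shah.

\subsection{Null distribution and size control}

\begin{theorem}[Null distribution under arbitrary dependence]\label{thm:main}
Suppose that $H_0$ and Assumption~\ref{ass:forecast} hold. There is a constant $C$, depending only on $C_W$, such that for all $K,d,m,L\ge1$,
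\begin{equation}\label{eq:main}
\sup_{x}\big|\Pr(\tilde Q\le x)-\Pr(\chi^2_d\le x)\big|
\le C\Big(\E\min\big\{1,\sqrt{KA_fA_g}\big\}+\E\,\omega\Big)^{1/5}.
\end{equation}
In particular, $\Pr(\tilde Q>\chi^2_{d,1-\alpha})\to\alpha$ if $KA_fA_g\pto0$ and one of the following holds.
\begin{enumerate}
\item[(i)] The variables $\hat\varepsilon_t$ and the coordinates of $\hat\xi_t$ are uniformly bounded, and $L^2d=o(K)$.
\item[(ii)] For some $q>2$, $\max_t\E\|\hat\varepsilon_t\hat\xi_t\|^q=O(d^{q/2})$, and $L^2d=o(K^{1-2/q})$.
\end{enumerate}
\end{theorem}

The process may be nonstationary, non-ergodic or degenerate. One of the two regressions may be inconsistent if the other is accurate enough, and the weights need not converge. Since \eqref{eq:main} is a finite-sample bound, the size converges uniformly over any class of null laws on which its right-hand side tends to zero uniformly.

\begin{remark}[Comparison of assumptions]\label{rem:compare}
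The proof shows that $\omega$ may be replaced by the quantity $\omega'$ in which $\hat\varepsilon_t\hat\xi_t-\delta_t\Delta_t$ takes the place of $\hat\varepsilon_t\hat\xi_t$. If $\max_t\E\|\varepsilon_t\xi_t\|^q=O(1)$, then Cauchy--Schwarz gives
\[
\E\,\omega'\le CLK^{1/q-1/2}+C\big(L\,\E[B_f+B_g]\big)^{1/2}.
\]
Thus Assumption~3.1 of \citet{shishah}, applied to our regressions with $L$ of the order of their window length, is enough on its own. Their Assumptions~3.2, 3.4, B.1 and~B.2 are not needed, apart from an upper bound on the weights.
\end{remark}

\begin{remark}[Attaining the rate]\label{rem:rates}
The product rate does not itself require weak dependence. Suppose the data are bounded, and $f$ and $g$ lie in classes with supremum-norm entropies $O(\epsilon^{-p_f})$ and $O(\epsilon^{-p_g})$. Appendix~\ref{app:rates} gives forecasts for which the test is uniformly valid over all such null laws whenever $p_fp_g<4$. A H\"older ball of smoothness $\beta$ in $k$ bounded arguments, one of which may be $t/K$, has entropy exponent $k/\beta$.
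\end{remark}

\begin{remark}[Randomisation]
The theorem allows deterministic data, so an exact $\chi^2_d$ limit requires some randomisation. For a non-randomised test, fix $\beta\in(0,1)$ and reject when $\Pr(\tilde Q>\chi^2_{d,1-\alpha\beta}\given\text{data})\ge\beta$. By Markov's inequality, this test has asymptotic size at most $\alpha$.
\end{remark}

\subsection{The Wald statistic and full-trajectory fits}

We next return to the statistic of Shi and Shah. Given scalar weights $\hat\pi_t$, let $\hat u_t=\hat\pi_t\hat\varepsilon_t\hat\xi_t$ and
\[
T=\frac1{\sqrt K}\sum_t\hat u_t,\qquad
\hat\Sigma=\frac1K\sum_t\hat u_t\hat u_t^\top-\frac{TT^\top}K,\qquad
Q=T^\top\hat\Sigma^{-1}T .
\]
There are no blocks and no added noise. We allow the fits to use the whole trajectory, as follows. There are $M$ candidate triples $(\hat f^j,\hat g^j,\hat\pi^j)$ of forecasts, with $0\le\hat\pi_t^j\le C_W$, and $(\hat f,\hat g,\hat\pi)$ is selected from them by an arbitrary function of all the data. This covers in-sample least squares over a finite net, and tuning on the full series. For $\cH_t$-measurable reference weights $\pi_t\in[0,C_W]$, put
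\[
B_\pi=\frac1K\sum_t(\hat\pi_t-\pi_t)^2\|\xi_t\|^2\big(\varepsilon_t^2+\E[\varepsilon_t^2\given\cF_t]\big).
\]

\begin{theorem}[The GTCM without mixing or stability]\label{thm:wald}
Suppose that $H_0$ holds, $d$ is fixed, $Y_{t+1}$ and $\phi_t$ are square integrable, and $\max_t\E\|\varepsilon_t\xi_t\|^q=O(1)$ for some $q>2$. Suppose also that
\begin{equation}\label{eq:waldcond}
KA_fA_g\pto0,\qquad (1+\log M)(mB_f+B_g+B_\pi)\pto0,
\end{equation}
and that $K^{-1}\sum_t\pi_t^2\varepsilon_t^2\xi_t\xi_t^\top\pto\Sigma$ for a deterministic positive definite $\Sigma$. Then
\[
T\dto\mathcal N_d(0,\Sigma),\qquad\hat\Sigma\pto\Sigma,\qquad Q\dto\chi^2_d .
\]
If $(Y_{t+1},Z_{t+1})\indep\bar X_t\given\{\bar Y_t,\bar Z_t\}$ for all $t$, the candidates $\hat f^j$ may be arbitrary functions of the whole $(Y,Z)$ trajectory.
\end{theorem}

For example, take bounded residuals, fixed $m$, known weights, and $A_f,A_g=o_p(K^{-1/2})$. The fits may then be selected in any way from $\exp\{O(\sqrt K)\}$ candidates. When $Z$ is absent, the last hypothesis of the theorem is just $H_0$.

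If the series is weakly dependent, one may keep a fit aimed at $g_t^\circ$. Indeed, $A_g^{1/2}$ exceeds the root mean-squared error of that fit by at most $(K^{-1}\sum_t\|g_t-g_t^\circ\|^2)^{1/2}$, and $m$ then enters only the analysis.

\subsection{Local alternatives and asymptotic power}

Consider the alternatives
\begin{equation}\label{eq:alt}
Y_{t+1}=h_t(\bar Y_t,\bar Z_t)+\theta^\top\phi_t+\zeta_t,\qquad\E[\zeta_t\given\cF_t]=0,
\end{equation}
under which $\varepsilon_t=\theta^\top\xi_t+\zeta_t$.

\begin{assumption}[Conditions for power]\label{ass:power}
Assumption~\ref{ass:forecast} holds with weights \eqref{eq:weights} and $n_0=o(K)$. The $\pi_t$ and the singular values of $\Omega$ lie in $[c,C]$. For some $q\in(2,4]$, $\E[|\zeta_t|^q\given\cF_t]\le C$ and $\E\|\xi_t\|^4\le Cd^2$. Finally, $KA_fA_g\pto0$ and $\E[A_g+mB_f]\to0$.
\end{assumption}

Let $\mathcal T$ be the set of times $t>n_0$ in $I_1\cup\dots\cup I_{\hat n}$. Let $\lambda_K$ be the smallest eigenvalue of $K^{-1}\sum_{t\in\mathcal T}\xi_t\xi_t^\top$.

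\begin{theorem}[Power]\label{thm:power}
Suppose that \eqref{eq:alt} and Assumption~\ref{ass:power} hold.
\begin{enumerate}
\item[(i)] If $1/\lambda_K=O_p(1)$ and $K\|\theta\|^2/d\to\infty$, then $\Pr(\tilde Q>\chi^2_{d,1-\alpha})\to1$. The condition on $\lambda_K$ holds if $d,m,L$ are fixed, $\theta$ and $\xi_t$ are uniformly bounded, and $\E[\xi_t\xi_t^\top\given\cH_t]\succeq cI$ for all $t$.
\item[(ii)] Let $d$ and $\tau\in\R^d$ be fixed, with $\theta=\tau/\sqrt K$, $L=o(K)$ and $(m-1)/L\to0$. Suppose that, for deterministic $\Gamma$ and positive definite $\Sigma$, and every $s\in(0,1]$,
\begin{equation}\label{eq:stabilise}
\frac1K\sum_{t\le sK}\pi_t^2\zeta_t^2\xi_t\xi_t^\top\pto s\Sigma,\qquad
\frac1K\sum_t\pi_t\xi_t\xi_t^\top\pto\Gamma,\qquad \Omega\pto\Sigma^{-1/2}.
\end{equation}
Let $Q$ be computed from the same forecasts, with $\hat\pi_t=\pi_t$. Then $R\pto0$, $\tilde Q-Q\pto0$, and
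\[
\tilde Q\dto\chi^2_d\big(\tau^\top\Gamma^\top\Sigma^{-1}\Gamma\tau\big).
\]
\end{enumerate}
\end{theorem}

Part (i) gives the root-$K$ rate in fixed dimension with no mixing and no limiting variance. In part (ii), the first limit follows from the case $s=1$ when its summands do not depend on $K$. The last limit holds for the pilot estimator if $n_0/K\to0$ slowly enough and the truncation interval is wide enough.

The limit in (ii) has the same form as in Theorem~3.7 of \citet{shishah}. Suppose that
\begin{equation}\label{eq:forget}
\frac1K\sum_t\E\|g_t-g_t^\circ\|^2\to0 .
\end{equation}
By Cauchy--Schwarz, $\Gamma$ and $\Sigma$ are then unchanged when $\xi_t$ is replaced by $\phi_t-g_t^\circ$, so the two local power curves coincide. Condition \eqref{eq:forget} says, with no rate, that the remote past of $X$ adds little to the prediction of $\phi_t$. If it fails, lag augmentation may cost power, but the size is unaffected.

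\subsection{Necessity of the conditions}

We now allow an arbitrary test $\Psi\in[0,1]$, computed from the data and the fitted values. As with any black-box guarantee, it must hold its level for every pair of a null law and a fitting rule with the stated accuracy.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $d=1$ and $\phi_t=X_t$, let $Z$ be absent, and let $a,a'\in(0,1/2]$. In each setting below, for every $K$ and every test $\Psi$, there are a null law $P_0$ and a law $P_1$ satisfying \eqref{eq:alt}, each with fits as described, such that
\[
\E_{P_1}\Psi\le2\,\E_{P_0}\Psi .
\]
\begin{enumerate}
\item[(i)] {\rm Product rate.} The fits are forecasts with $A_f\le a^2$ and $A_g\le a'^2$, and $\theta=aa'$. Here the factor $2$ can be omitted.
\item[(ii)] {\rm No lag augmentation.} The fits are forecasts with $A_f\le a^2$ and $\hat g_t=g_t^\circ$ exactly, and $\theta=a/2$.
\item[(iii)] {\rm Look-ahead.} The pairs $(X_t,Y_{t+1})$ are independent over $t$, $\hat f$ is a forecast, and $\hat g$ may use the whole trajectory. The fits satisfy $\E A_g\le a^2$ and $A_fA_g\le16a^6$, and $\theta\ge2a/3$.
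\end{enumerate}
\end{theorem}

By (i), the condition $KA_fA_g\pto0$ cannot be weakened to $KA_fA_g=O(1)$ by any test with nontrivial local power. In (ii) and (iii), take $a=K^{-1/4}$. The product rate then holds, measured against $g^\circ$ in (ii), yet no valid test can reliably detect an effect of order $K^{-1/4}$.

Some recalibration is also needed if (d) is dropped, as the usual optional stopping example shows. Let $Y_t$ and $e_t$ be independent random signs, and let $N$ be the first $k$ with $(\sum_{t\le k}e_tY_{t+1})^2>k\chi^2_{1,1-\alpha}$. Put $X_t=e_t\one\{t\le N\}$. Then $H_0$ holds and $f_t=g_t=0$. The law of the iterated logarithm gives $N<\infty$ almost surely, so the unweighted Wald test with exact regressions has size tending to one. Theorem~\ref{thm:main}(i) applies to this process.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A dimension-free martingale limit theorem}

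In this subsection $C$ is a universal constant and $(\cA_b)_{b=0}^n$ is a filtration. The vectors $w_b\in\R^d$ are martingale differences, and the vectors $v_b\in\R^d$ are adapted. The standard Gaussian vector $G$ is independent of $\cA_n$. A ball is a closed Euclidean ball with any centre.

\begin{lemma}[Bounded increments]\label{lem:core}
Suppose that, almost surely,
\[
\max_b\|w_b\|\le\eta,\qquad\sum_b\|w_b-v_b\|^2\le\eta^2,\qquad\sum_bv_bv_b^\top\preceq I .
\]
Put $R_k=I-\sum_{b\le k}v_bv_b^\top$. Then, for every ball $\mathcal B$,
\[
\Big|\Pr\Big(\sum_bw_b+R_n^{1/2}G\in\mathcal B\Big)-\Pr(G\in\mathcal B)\Big|\le C\eta^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le1$, so that $\|v_b\|\le2\eta\le2$. We may also assume $d\ge2$. Indeed, for $d=1$ we append a zero coordinate to $v_b$ and $w_b$. An open half-plane is an increasing union of balls, so the result in $\R^2$ gives the bound for half-lines, and hence for intervals.

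Write $\mathcal B=\{x:\|\mu+x\|\le r\}$, and put
\[
D=d+\|\mu\|^2,\qquad S_k=\mu+\sum_{b\le k}w_b,\qquad e_b=w_b-v_b .
\]

\emph{Step 1: the radial variation.} Let $\Phi_b=S_b^\top R_bS_b\ge0$. We have $\Phi_b=S_b^\top R_{b-1}S_b-\langle S_b,v_b\rangle^2$. Since $w_b$ is a martingale difference,
\[
\E\Phi_b=\E\Phi_{b-1}+\E[w_b^\top R_{b-1}w_b]-\E\langle S_b,v_b\rangle^2 .
\]
Taking traces gives $\sum_b\|v_b\|^2\le d$, and so $\sum_b\|w_b\|^2\le2d+2$. Summing the last display over $b$ therefore gives
\[
\E\sum_b\langle S_b,v_b\rangle^2\le\|\mu\|^2+2d+2\le4D .
\]
Consequently,
\begin{equation}\label{eq:energy}
\E\sum_b\beta_b^2\le6,\qquad\text{where}\quad
\beta_b^2=\frac{\langle S_b,v_b\rangle^2+\|v_b\|^2}D+\|e_b\|^2 .
\end{equation}
This estimate is what removes the dimension from the bound.

\emph{Step 2: smoothing.} Let $\nu(x)=(D+\|x\|^2)^{1/2}$, and define the seminorm
\[
|a|_x=\frac{|\langle x,a\rangle|}{\nu(x)}+\frac{\|a\|}{\sqrt D}\le2\|a\| .
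\]
Direct differentiation gives $\nabla\nu(x)=x/\nu(x)$ and
\[
|\nabla^2\nu[a_1,a_2]|\le\frac{\|a_1\|\|a_2\|}{\sqrt D},\qquad
|\nabla^3\nu[a_1,a_2,a_3]|\le\frac{6\|a_1\|\|a_2\|\|a_3\|}D .
\]
Fix a smooth $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $u\in\R$ and $\epsilon\in(0,1]$, let $\psi(x)=\varphi((\nu(x)-u)/\epsilon)$. By the chain rule,
\begin{align}
|\nabla^2\psi(x)[a_1,a_2]|&\le C\epsilon^{-2}\|a_1\|\,|a_2|_x,\label{eq:d2}\\
|\nabla^3\psi(x)[a_1,a_2,a_3]|&\le C\epsilon^{-3}\max_i\|a_i\|\,\max_i|a_i|_x^2.\label{eq:d3}
\end{align}

\emph{Step 3: one Lindeberg exchange.} Let $G_0$ be a further independent standard normal variable. Fix $b$, write $v=v_b$ and $w=w_b$, and put $y=S_{b-1}+R_b^{1/2}G$. Given $\cA_b$, the vector $y+G_0v$ has law $\mathcal N_d(S_{b-1},R_{b-1})$. Hence $\E[\nabla\psi(y+G_0v)\given\cA_b]$ is bounded and $\cA_{b-1}$-measurable, so it is orthogonal to $w$. It follows that
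\begin{align*}
J_b&:=\E\psi(S_b+R_b^{1/2}G)-\E\psi(S_{b-1}+R_{b-1}^{1/2}G)\\
&=\E\big\{\psi(y+w)-\psi(y+G_0v)-\nabla\psi(y+G_0v)[w]\big\}.
\end{align*}
Expand all three terms about $y$. The terms linear in $G_0$ have mean zero, and the two terms $\nabla\psi(y)[w]$ cancel. Thus
\[
|J_b|\le\tfrac12\E\big|\nabla^2\psi(y)[e_b,w+v]\big|
+C\,\E\Big\{(1+|G_0|^3)\sup\big|\nabla^3\psi(x)[a_1,a_2,a_3]\big|\Big\},
\]
where the supremum is over $a_i\in\{v,w\}$ and $\|x-y\|\le2(1+|G_0|)$. Each such $x$, including $y$ itself, is within $3(1+|G_0|)$ of $S_b+R_b^{1/2}G$. Therefore
\[
|v|_x\le\frac{|\langle S_b,v\rangle|+|\langle R_b^{1/2}G,v\rangle|+4(1+|G_0|)\|v\|}{\sqrt D},
\qquad |w|_x\le|v|_x+2\|e_b\| .
\]
Also $\E[\langle R_b^{1/2}G,v\rangle^2\given\cA_b]\le\|v\|^2$. Inserting these bounds in \eqref{eq:d2} and \eqref{eq:d3} gives
\[
|J_b|\le C\epsilon^{-2}\E[\|e_b\|\beta_b]+C\epsilon^{-3}\eta\,\E\beta_b^2 .
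\]

\emph{Step 4: conclusion.} Sum over $b$, and use Cauchy--Schwarz and \eqref{eq:energy}, to obtain
\[
\big|\E\psi(S_n+R_n^{1/2}G)-\E\psi(\mu+G)\big|\le C\eta\epsilon^{-3}.
\]
The choices $u=(D+r^2)^{1/2}$ and $u=(D+r^2)^{1/2}-\epsilon$ give an upper and a lower bound for the indicator of $\{\|x\|\le r\}$. By Lemma~\ref{lem:density}, the two Gaussian expectations differ by at most $C\epsilon$. Take $\epsilon=\eta^{1/4}$.
\end{proof}

\begin{proposition}[Budgeted martingales]\label{prop:clt}
Define $\hat n$ and $R$ from the $v_b$ as in \eqref{eq:budget}, and let $w^*=\max_b\|w_b\|$. For every $\eta>0$ and every ball $\mathcal B$,
\begin{multline*}
\Big|\Pr\Big(\sum_{b\le\hat n}v_b+R^{1/2}G\in\mathcal B\Big)-\Pr(G\in\mathcal B)\Big|\\
\le C\eta^{1/4}+\Pr\Big(\sum_b\|v_b-w_b\|>\eta\Big)+\frac2\eta\,\E\big[w^*\one\{w^*>\eta\}\big].
\end{multline*}
\end{proposition}

\begin{proof}
We may assume $\eta\le1$. Put
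\[
c_b=\E\big[w_b\one\{\|w_b\|>\eta\}\given\cA_{b-1}\big],\qquad w_b'=w_b\one\{\|w_b\|\le\eta\}+c_b .
\]
Since $c_b=-\E[w_b\one\{\|w_b\|\le\eta\}\given\cA_{b-1}]$, the $w_b'$ are martingale differences with $\|w_b'\|\le2\eta$. Let $\sigma$ be the first $k$ for which
\[
\sum_{b\le k}v_bv_b^\top\not\preceq I\qquad\text{or}\qquad\sum_{b\le k}\|v_b-w_b'\|>2\eta,
\]
with $\sigma=n+1$ if there is none. Set $\tilde w_b=w_b'\one\{b\le\sigma\}$ and $\tilde v_b=v_b\one\{b<\sigma\}$. The $\tilde w_b$ are martingale differences, and $\sum_b\|\tilde w_b-\tilde v_b\|\le4\eta$. Hence Lemma~\ref{lem:core} applies to $(\tilde w_b,\tilde v_b)$ with $4\eta$ in place of $\eta$.

Consider the event
\[
E=\Big\{w^*\le\eta,\ \sum_b\|c_b\|\le\eta,\ \sum_b\|v_b-w_b\|\le\eta\Big\}.
\]
On $E$ we have $\sum_b\|v_b-w_b'\|\le2\eta$, so $\sigma=\hat n+1$. The unspent budget of the $\tilde v_b$ then equals $R$, and $\|\sum_b\tilde w_b-\sum_{b\le\hat n}v_b\|\le4\eta$. Apply Lemma~\ref{lem:core} to the balls obtained by changing the radius of $\mathcal B$ by $\pm4\eta$. With Lemma~\ref{lem:density}, this bounds the quantity of interest by $C\eta^{1/4}+\Pr(E^c)$.

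It remains to bound $\Pr(E^c)$. Let $\ell=\eta^{-1}\E[w^*\one\{w^*>\eta\}]$, so that $\Pr(w^*>\eta)\le\ell$. Let $\sigma_0$ be the first $b$ with $\|w_b\|>\eta$, or $n$ if there is none. Then
\[
\E\sum_{b\le\sigma_0}\|c_b\|\le\E\sum_{b\le\sigma_0}\|w_b\|\one\{\|w_b\|>\eta\}\le\eta\ell,
\]
because the middle sum has at most one nonzero term. By Markov's inequality, $\Pr(w^*\le\eta,\ \sum_b\|c_b\|>\eta)\le\ell$.
\end{proof}

\subsection{Decomposition of the score}

We may assume $\E\,\omega<\infty$. Since $\hat\varepsilon_t=\varepsilon_t+\delta_t$ and $\hat\xi_t=\xi_t+\Delta_t$,
\[
W_t\hat\varepsilon_t\hat\xi_t=x_t+W_t\delta_t\Delta_t,\qquad
x_t=W_t\big(\varepsilon_t\hat\xi_t+\delta_t\xi_t\big).
\]
Let $\rho_t=K^{-1/2}\sum_{s\le t}\|W_s\delta_s\Delta_s\|$. This is $\cH_t$-measurable and nondecreasing, and $\rho_K\le C_W\sqrt{KA_fA_g}$ by Cauchy--Schwarz. For $\eta\in(0,1]$, define
\[
w_b=\frac1{\sqrt K}\sum_{t\in I_b}\one\{\rho_t\le\eta\}\,x_t .
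\]
Each summand is integrable, and $w^*\le\omega+\eta$.

Under $H_0$, $\E[\varepsilon_t\given\cF_t]=0$, and $W_t\hat\xi_t$ is $\cF_t$-measurable. Also $\E[\xi_t\given\cH_t]=0$, and $W_t\delta_t$ is $\cH_t$-measurable. Hence $\E[\one\{\rho_t\le\eta\}x_t\given\cH_t]=0$.

Both $x_t$ and $W_t\hat\varepsilon_t\hat\xi_t$ are $\cH_{t+m}$-measurable, and $t+m\le t_{b+1}$ for $t\in I_b$. So, for the filtration $\cA_b=\cH_{t_{b+1}}$, the $V_b$ are adapted and the $w_b$ are martingale differences. On $\{\rho_K\le\eta\}$ we have $\sum_b\|V_b-w_b\|\le\eta$. If $w^*>2\eta$, then $w^*\le2\omega$.

Let $\gamma$ be the quantity in parentheses in \eqref{eq:main}. Proposition~\ref{prop:clt}, with $2\eta$ in place of $\eta$, bounds the left-hand side of \eqref{eq:main} by
\[
C\eta^{1/4}+\Pr(\rho_K>\eta)+\frac{2\,\E\,\omega}\eta\le C\Big(\eta^{1/4}+\frac\gamma\eta\Big).
\]
If $0<\gamma\le1$, take $\eta=\gamma^{4/5}$. If $\gamma=0$, let $\eta\to0$. If $\gamma>1$, there is nothing to prove. This gives \eqref{eq:main}. Since $w^*\le\omega'$, the same proof applies with the $\omega'$ of Remark~\ref{rem:compare}.

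Finally, $\omega\le C_WLK^{-1/2}\max_t\|\hat\varepsilon_t\hat\xi_t\|$. Hence $\E\,\omega=O(L\sqrt{d/K})$ under (i), and $\E\,\omega=O(L\sqrt d\,K^{1/q-1/2})$ under (ii).\qed

\section{Proof of Theorem~\ref{thm:wald}}\label{app:wald}

We use the following form of the theorem of \citet{mcleish}. If a real martingale difference array has maximum modulus tending to zero in $L^2$, and sum of squares tending in probability to a constant $\sigma^2$, then its sum converges in distribution to $\mathcal N(0,\sigma^2)$.

The vectors $u_t=\pi_t\varepsilon_t\xi_t$ are martingale differences, and $K^{-1}\E\max_t\|u_t\|^2=O(K^{2/q-1})$. By the Cram\'er--Wold device, $K^{-1/2}\sum_tu_t\dto\mathcal N_d(0,\Sigma)$. Now write
\begin{equation}\label{eq:four}
\hat u_t-u_t=(\hat\pi_t-\pi_t)\varepsilon_t\xi_t+\hat\pi_t\varepsilon_t\Delta_t+\hat\pi_t\delta_t\xi_t+\hat\pi_t\delta_t\Delta_t .
\end{equation}
The last term contributes at most $C_W\sqrt{KA_fA_g}$ to $T$.

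We treat the other three terms coordinatewise, after division by $\sqrt K$, using Lemma~\ref{lem:cross}. For each fixed candidate $j$, the first two have conditional mean zero given $\cF_t$ and are $\cF_{t+1}$-measurable. The third has conditional mean zero given $\cH_t$ and is $\cH_{t+m}$-measurable. At the selected candidate, the variations in that lemma are at most $B_\pi$, $C_W^2B_g$ and $C_W^2B_f$ respectively. By \eqref{eq:waldcond}, all three sums are $o_p(1)$. Hence $T\dto\mathcal N_d(0,\Sigma)$.

By \eqref{eq:four} again,
\[
\frac1K\sum_t\|\hat u_t-u_t\|^2\le4B_\pi+4C_W^2(B_g+B_f+KA_fA_g)\pto0 .
\]
Cauchy--Schwarz and $T=O_p(1)$ then give $\hat\Sigma\pto\Sigma$, and so $Q\dto\chi^2_d$.

For the last claim, apply the extra hypothesis at times $t,t+1,\dots,K$ in turn. This shows that $\bar X_t\indep(\bar Y_{K+1},\bar Z_{K+1})\given\{\bar Y_t,\bar Z_t\}$, as in the equivalence of Granger and Sims non-causality \citep{chamberlain}. The conditional law of $\xi_t$ given $\cH_t$ is therefore unchanged if we also condition on the whole $(Y,Z)$ trajectory. Apply Lemma~\ref{lem:cross} to the third term of \eqref{eq:four} with this enlarged filtration. No other step used the measurability of $\hat f^j$.\qed

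\section{Proof of Theorem~\ref{thm:power}}

Write $\hat u_t=\pi_t\hat\varepsilon_t\hat\xi_t$ and $I_b'=I_b\cap(n_0,K]$. Under \eqref{eq:alt},
\[
\hat u_t=u_t+y_t+\pi_t\delta_t\Delta_t+\pi_t\hat\xi_t\xi_t^\top\theta,\qquad
u_t=\pi_t\zeta_t\xi_t,\quad y_t=\pi_t(\zeta_t\Delta_t+\delta_t\xi_t).
\]
The vectors $\pi_t\zeta_t\Delta_t$ are orthogonal. The vectors $\pi_t\delta_t\xi_t$ are orthogonal within each residue class modulo $m$. So, for any deterministic set $\mathcal D$ of times,
\begin{equation}\label{eq:orth}
\E\Big\|\sum_{t\in\mathcal D}y_t\Big\|^2\le C\sum_{t\in\mathcal D}\E\big[\|\Delta_t\|^2+m\delta_t^2\|\xi_t\|^2\big].
\end{equation}
The block sums of $u_t$ and of $y_t$ are martingale differences for the filtration $\cH_{t_{b+1}}$. By Doob's inequality and Assumption~\ref{ass:power},
\begin{equation}\label{eq:doob}
\frac1{\sqrt K}\sum_{t\in\mathcal T}u_t=O_p(\sqrt d),\qquad
\frac1{\sqrt K}\sum_{t\in\mathcal T}y_t=o_p(1),\qquad
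\frac1{\sqrt K}\sum_t\|\pi_t\delta_t\Delta_t\|=o_p(1).
\end{equation}

\emph{Part (i).} Let $\mu=K^{-1/2}\sum_{t\in\mathcal T}\pi_t\hat\xi_t\xi_t^\top\theta$. By \eqref{eq:doob} and $R\preceq I$, we have $\tilde T=\Omega\mu+O_p(\sqrt d)$. The inequality $x(x+y)\ge(x^2-y^2)/2$, with $x=\theta^\top\xi_t$ and $y=\theta^\top\Delta_t$, gives
\[
\theta^\top\mu\ge\tfrac12\sqrt K\,\|\theta\|^2(c\lambda_K-CA_g).
\]
Hence $\|\Omega\mu\|/\sqrt d\to\infty$ in probability. Since $\chi^2_{d,1-\alpha}=O(d)$, the power tends to one.

Now assume the stated sufficient conditions, and fix $\kappa\in(0,1)$. Then $\E[\varepsilon_t^2\given\cF_t]\le C$. Expanding $\hat\varepsilon_t\hat\xi_t$ shows that $\sum_{b\le\kappa n}\|V_b\|^2$ is at most $o_p(1)$ plus a variable of mean $O(\kappa)$. So $\hat n\ge\lfloor\kappa n\rfloor$ with probability at least $1-C\kappa-o(1)$. Over the times in $\bigcup_{b\le\kappa n}I_b'$, the sum of $K^{-1}(\xi_t\xi_t^\top-\E[\xi_t\xi_t^\top\given\cH_t])$ has mean zero and entrywise variance $O(m/K)$. Thus $\lambda_K\ge c\kappa$ with probability at least $1-C\kappa-o(1)$, as required.

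\emph{Part (ii).} Write $\hat u_t=u_t+y_t+z_t+k_t$, where
\[
z_t=\pi_t\delta_t\Delta_t+K^{-1/2}\pi_t\Delta_t\xi_t^\top\tau,\qquad k_t=K^{-1/2}\pi_t\xi_t\xi_t^\top\tau .
\]
Then $K^{-1/2}\sum_t\|z_t\|\pto0$ by Cauchy--Schwarz, and $\E\|k_t\|^2\le C/K$. With \eqref{eq:orth} and \eqref{eq:stabilise}, this gives
\begin{equation}\label{eq:Texp}
T=\frac1{\sqrt K}\sum_tu_t+\Gamma\tau+o_p(1),\qquad\frac1K\sum_t\|\hat u_t-u_t\|^2\pto0 .
\end{equation}
As in Appendix~\ref{app:wald}, it follows that $T\dto\mathcal N_d(\Gamma\tau,\Sigma)$ and $\hat\Sigma\pto\Sigma$. It remains to show that $R\pto0$ and $\tilde T=\Sigma^{-1/2}T+o_p(1)$.

Let $U_b=K^{-1/2}\sum_{t\in I_b'}u_t$. The same bounds, with $L=o(K)$, give $\sum_b\|V_b-\Omega U_b\|^2\pto0$. The matrices
\[
U_bU_b^\top-\frac1K\sum_{t\in I_b'}u_tu_t^\top
\]
are martingale differences for the filtration $\cF_{t_{b+1}}$. By Burkholder's inequality, their entries have $(q/2)$th moments $O((L/K)^{q/2})$. For real martingale differences $x_b$ and $1\le p\le2$, we have $\E|\sum_bx_b|^p\le2\sum_b\E|x_b|^p$ \citep{vonbahr}. So the sum of these matrices over any deterministic initial range has entrywise $(q/2)$th moments $O((L/K)^{q/2-1})=o(1)$.

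Only $o(K)$ times lie outside $\bigcup_bI_b'$, and $\E\|u_t\|^2\le C$. Therefore \eqref{eq:stabilise} gives
\[
\sum_{b:\,t_b\le sK}V_bV_b^\top\pto sI\qquad\text{for every }s\in(0,1).
\]
With probability tending to one, all these blocks fit in the budget, and then $R\preceq(1-s+o_p(1))I$. Since $s$ is arbitrary, $R\pto0$ and $|\mathcal T|/K\pto1$.

By Doob's inequality, the largest partial sum of the $U_b$ with $t_b>sK$ has second moment at most $C(1-s)$. The $u_t$ with $t\notin\bigcup_bI_b'$ have a sum of variance $o(K)$. Hence $K^{-1/2}\sum_{t\notin\mathcal T}u_t\pto0$. By Cauchy--Schwarz, $K^{-1/2}\sum_{t\notin\mathcal T}\|k_t\|\pto0$ as well. Combining these facts with \eqref{eq:doob}, \eqref{eq:Texp} and $\Omega\pto\Sigma^{-1/2}$ gives $\tilde T=\Sigma^{-1/2}T+o_p(1)$.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Set $Y_1=0$. Let $P^\theta$ be the law under which the pairs $(X_t,Y_{t+1})\in\{-1,1\}^2$ are independent over $t$, with mass function $(1+\theta xy)/4$. It satisfies \eqref{eq:alt} with coefficient $\theta$, and $f_t=g_t=g_t^\circ=0$. In parts (i) and (ii) we take $\hat f_t=\hat g_t=0$, and index the null laws by a deterministic sequence $s\in\{-1,1\}^K$.

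\emph{Part (i).} Let all the $X_t$ and $Y_{t+1}$ be independent signs, with means $a's_t$ and $as_t$. Then $H_0$ holds, $A_f=a^2$ and $A_g=a'^2$. Averaging $(1+a's_tx)(1+as_ty)/4$ over $s_t=\pm1$ gives $(1+aa'xy)/4$. The uniform mixture over $s$ is therefore $P^{aa'}$. For some $s$, the test rejects at least as often as it does under the mixture.

\emph{Part (ii).} Let $U$ be an unobserved random sign. Given $U$, let the $X_t$ be independent signs with means $Us_t/2$. Independently of these, let the $Y_{t+1}$ be independent signs with means $as_t$. Then $H_0$ holds, $g_t^\circ=0$ and $A_f=a^2$. By the same calculation, the uniform mixture over $s$ is $(P^{a/2}+P^{-a/2})/2$. For some $s$, the rejection probability is thus at least $\E_{P^{a/2}}\Psi/2$.

\emph{Part (iii).} Let $\gamma_t$, $e_t$ and $Y_{t+1}$ be independent standard normal variables, and put
\[
X_t=\gamma_t+e_t,\qquad r_t=\gamma_t-aY_{t+1},\qquad\hat f_t=0,\qquad\hat g_t=r_t .
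\]
We condition this joint law in two ways.

Given the sequence $\gamma$, we obtain a null law with $f_t=0$ and $g_t=\gamma_t$. The fit $\hat g_t$ looks one step ahead, $A_f=0$, and $\E A_g=a^2$.

Given the sequence $r$, the fits are deterministic. The pairs $(X_t,Y_{t+1})$ are independent and Gaussian, with
\[
Y_{t+1}\sim\mathcal N\Big(-\frac{ar_t}{1+a^2},\frac1{1+a^2}\Big),\qquad X_t=r_t+aY_{t+1}+e_t .
\]
This law satisfies \eqref{eq:alt} with $\theta=a/(1+2a^2)\ge2a/3$. Moreover $|\delta_t|\le a|r_t|$ and $|\Delta_t|\le a^2|r_t|$. On the event $K^{-1}\sum_tr_t^2\le4$, we therefore have $A_f\le4a^2$ and $A_g\le4a^4\le a^2$. This event has probability at least $1/2$ by Markov's inequality.

Let $p$ be the unconditional mean of $\Psi$. Some $\gamma$ has conditional rejection probability at least $p$. Some $r$ in the above event has conditional rejection probability at most $2p$.\qed

\section{An example for the product-rate condition}\label{app:rates}

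We justify Remark~\ref{rem:rates}. Fix $d$, $m$ and $L$, and suppose that $Y_t$ and the coordinates of $\phi_t$ lie in $[-1,1]$. Suppose that for each $\epsilon\in(0,1]$ there is a known list of at most $\exp(C\epsilon^{-p_f})$ forecasts with values in $[-1,1]$, one of which is within $\epsilon$ of $f_t$ for all $t$. Suppose the same for each coordinate of $g$, with exponent $p_g$.

We use the following fact \citep[Section~3.3]{cbl}. For any outcomes and any $M$ sequences of predictions in $[-1,1]$, the exponentially weighted average with learning rate $1/8$ has cumulative squared loss at most $8\log M$ above that of the best sequence.

Apply this to $Y_{t+1}$. Apply it also to each coordinate of $\phi_t$, separately on each residue class modulo $m$, so that the results are $\cH_t$-measurable. The expected squared loss of a forecast is that of the conditional mean plus the expected squared prediction error. Hence
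\[
\E A_f\le\epsilon^2+\frac{8C\epsilon^{-p_f}}K,\qquad
\E A_g\le d\Big(\epsilon^2+\frac{8Cm\epsilon^{-p_g}}K\Big).
\]
Optimising $\epsilon$ separately gives $\E A_f=O(K^{-2/(2+p_f)})$ and $\E A_g=O(K^{-2/(2+p_g)})$. If $p_fp_g<4$, the two exponents sum to more than one. Then $\E\sqrt{KA_fA_g}\le(K\,\E A_f\,\E A_g)^{1/2}\to0$. Also $\omega=O(K^{-1/2})$, so \eqref{eq:main} tends to zero uniformly over the class.

\section{Complementary Lemmas}

\begin{lemma}[Gaussian anti-concentration]\label{lem:density}
Let $G\sim\mathcal N_d(0,I)$, $\mu\in\R^d$ and $D=d+\|\mu\|^2$. The density of $\|\mu+G\|$ is bounded by a universal constant. If $d\ge2$, so is the density of $(D+\|\mu+G\|^2)^{1/2}$.
\end{lemma}

\begin{proof}
Let $p_k$ be the $\chi^2_k$ density. For $k\ge2$ its mode is $k-2$, and Stirling's formula gives $p_k\le Ck^{-1/2}$. For $k\ge1$,
\[
\sqrt x\,p_k(x)=\E\big[(\chi^2_k)^{1/2}\big]\,p_{k+1}(x)\le\sqrt k\,p_{k+1}(x)\le C .
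\]
The density of $\|\mu+G\|^2$ is $p=\E\,p_{d+2J}$, where $J$ is Poisson with mean $\|\mu\|^2/2$. So $\sqrt x\,p(x)\le C$, which proves the first claim.

For $d\ge2$, we have $\E(d+2J)^{-1}\le\min(1/d,1/\|\mu\|^2)\le2/D$. By Jensen's inequality, $p\le CD^{-1/2}$. The second density, at the point $\sqrt{D+x}$, equals $2\sqrt{D+x}\,p(x)\le C$.
\end{proof}

\begin{lemma}[Selected cross terms]\label{lem:cross}
Let $(\cA_t)$ be a filtration. For $j\le M$, let $x_t^j$ be real and $\cA_{t+m}$-measurable, with finite conditional variance and $\E[x_t^j\given\cA_t]=0$. Define the variations
\[
\mathcal V^j=\sum_t\big\{(x_t^j)^2+\E[(x_t^j)^2\given\cA_t]\big\}.
\]
If $J$ is any random index with $m(1+\log M)\mathcal V^J\pto0$, then $\sum_tx_t^J\pto0$.
\end{lemma}

\begin{proof}
We use the inequality $e^{x-x^2/2}\le1+x+x^2/2$, valid for all real $x$, in the manner of \citet{bercu}. Fix $j$, and let $S_i$ and $\mathcal V_i$ be the parts of the sum and of the variation with $t\equiv i$ modulo $m$. Successive conditioning gives $\E\exp(\lambda S_i-\lambda^2\mathcal V_i/2)\le1$ for every real $\lambda$. Apply this with $m\lambda$, and use convexity of the exponential, to get
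\[
\E\exp\Big(\lambda\sum_tx_t^j-\frac{\lambda^2m\mathcal V^j}2\Big)
\le\frac1m\sum_{i=1}^m\E\exp\Big(m\lambda S_i-\frac{m^2\lambda^2\mathcal V_i}2\Big)\le1 .
\]
Markov's inequality and a union bound over $j$ and the sign of $\lambda$ give, for $\lambda,s>0$,
\[
\Pr\Big(\Big|\sum_tx_t^J\Big|>\frac{\lambda m\mathcal V^J}2+\frac s\lambda\Big)\le2Me^{-s}.
\]
Take $s=\kappa(1+\log M)$ and $\lambda=\kappa s$, with $\kappa\ge1$. Then $|\sum_tx_t^J|\le o_p(1)+1/\kappa$ with probability at least $1-2e^{-\kappa}$. Let $\kappa\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Balakrishnan et al.(2023)]{bkw} Balakrishnan, S., E.~H. Kennedy and L.~Wasserman (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

\bibitem[Belloni and Oliveira(2018)]{belloni} Belloni, A. and R.~I. Oliveira (2018). A high dimensional central limit theorem for martingales, with applications to context tree models. arXiv:1809.02741.

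\bibitem[Bercu and Touati(2008)]{bercu} Bercu, B. and A.~Touati (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 1848--1869.

\bibitem[Cattaneo et al.(2022)]{cattaneo} Cattaneo, M.~D., R.~P. Masini and W.~G. Underwood (2022). Yurinskii's coupling for martingales. arXiv:2210.00362.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{cbl} Cesa-Bianchi, N. and G.~Lugosi (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

\bibitem[Chamberlain(1982)]{chamberlain} Chamberlain, G. (1982). The general equivalence of Granger and Sims causality. \emph{Econometrica} 50, 569--581.

\bibitem[Fang and Koike(2024)]{fang} Fang, X. and Y.~Koike (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34, 2065--2106.

\bibitem[Granger(1969)]{granger} Granger, C.~W.~J. (1969). Investigating causal relations by econometric models and cross-spectral methods. \emph{Econometrica} 37, 424--438.

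\bibitem[Hadad et al.(2021)]{hadad} Hadad, V., D.~A. Hirshberg, R.~Zhan, S.~Wager and S.~Athey (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{Proc. Natl. Acad. Sci.} 118, e2014602118.

\bibitem[Hui et al.(2025)]{hui} Hui, Y., C.~Liu and X.~Song (2025). Deep learning based doubly robust test for Granger causality. arXiv:2509.15798.

\bibitem[Lai and Siegmund(1983)]{lai} Lai, T.~L. and D.~Siegmund (1983). Fixed accuracy estimation of an autoregressive parameter. \emph{Ann. Statist.} 11, 478--485.

\bibitem[Luedtke and van der Laan(2016)]{luedtke} Luedtke, A.~R. and M.~J. van der Laan (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Ann. Statist.} 44, 713--742.

\bibitem[McLeish(1974)]{mcleish} McLeish, D.~L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.

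\bibitem[Montiel Olea and Plagborg-M{\o}ller(2021)]{olea} Montiel Olea, J.~L. and M.~Plagborg-M{\o}ller (2021). Local projection inference is simpler and more robust than you think. \emph{Econometrica} 89, 1789--1823.

\bibitem[Quaini(2026)]{quaini} Quaini, A. (2026). Orthogonal inference for machine learning forecasts. arXiv:2611.33187.

\bibitem[Runge et al.(2019)]{runge} Runge, J., P.~Nowack, M.~Kretschmer, S.~Flaxman and D.~Sejdinovic (2019). Detecting and quantifying causal associations in large nonlinear time series datasets. \emph{Sci. Adv.} 5, eaau4996.

\bibitem[Shah and Peters(2020)]{shahpeters} Shah, R.~D. and J.~Peters (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48, 1514--1538.

\bibitem[Shi and Shah(2026)]{shishah} Shi, J. and R.~D. Shah (2026). Conditional independence testing in time series. arXiv:2609.20772.

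\bibitem[Toda and Yamamoto(1995)]{toda} Toda, H.~Y. and T.~Yamamoto (1995). Statistical inference in vector autoregressions with possibly integrated processes. \emph{J. Econometrics} 66, 225--250.

\bibitem[von Bahr and Esseen(1965)]{vonbahr} von Bahr, B. and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.

\bibitem[Wieck-Sosa et al.(2025)]{wieck} Wieck-Sosa, M., M.~F.~C. Haddad and A.~Ramdas (2025). The dynamic generalized covariance measure for conditional independence testing with nonstationary time series. arXiv:2504.21647.

\bibitem[Wu(2026)]{wu} Wu, W. (2026). Berry--Esseen bounds for multivariate martingale difference sequences in the convex distance. arXiv:2612.21113.

\bibitem[Xie et al.(2026)]{xie} Xie, P., Y.~Zhang, Y.~Yang and X.~Shao (2026). Self-normalized conditional independence testing for time series with conditional generators. arXiv:2612.49051.

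\bibitem[Ying et al.(2023)]{ying} Ying, M., K.~Khamaru and C.-H. Zhang (2023). Adaptive linear estimating equations. \emph{Advances in Neural Information Processing Systems} 36.

\end{thebibliography}

\end{document}
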